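# A short proof of the $N^{-1/3}$ Tracy–Widom rate for generalized Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnelli and Xu proved that the largest eigenvalue of a generalized Wigner matrix converges to the Tracy–Widom law at rate $N^{-1/3+\omega}$. We give a short proof of their theorem in full generality. Its only random matrix inputs are rigidity, delocalization and the known rate for the GOE and GUE. The variational principle removes the variance profile. A fourth-order Lindeberg replacement, combined with the sign symmetry of the spectrum, removes the entry distributions.

## 1. Introduction

Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) random matrix. It is a *generalized Wigner matrix* if the entries $H_{ab}$, $a\le b$, are independent and centered, and
$$
S_{ab}:=\mathbb E|H_{ab}|^2\ge \frac{c_0}N,\qquad \sum_b S_{ab}=1,\qquad \mathbb E|\sqrt N H_{ab}|^p\le K_p\quad(p\ge2).
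$$
Here $c_0>0$ and the $K_p$ do not depend on $N$. If $\beta=2$ we also require $\mathbb E H_{ab}^2=0$ for $a\ne b$. This is Assumption 2.1 of [SX2]. We order eigenvalues as $\lambda_1\ge\dots\ge\lambda_N$.

**Theorem A** (Schnelli–Xu [SX2, Theorem 2.2]). *Let $H$ be a generalized Wigner matrix. For every $r_0\in\mathbb R$ and $\omega>0$, and all sufficiently large $N$,*
$$
\sup_{r>r_0}\Big|\mathbb P\big(N^{2/3}(\lambda_1(H)-2)<r\big)-\mathrm{TW}_\beta(r)\Big|\le N^{-1/3+\omega}.
$$
*The same holds with $-\lambda_N(H)$ in place of $\lambda_1(H)$.*

### Previous results

Johnstone and Ma [JM] proved the rate $N^{-2/3}$ for the suitably centered GUE and even-dimensional GOE. Edge universality for generalized Wigner matrices is due to Bourgade, Erdős and Yau [BEY]. Bourgade [B] obtained the first explicit rate, $N^{-2/9+\omega}$. Schnelli and Xu reached $N^{-1/3+\omega}$ for Wigner matrices in [SX1], and proved Theorem A in [SX2]. Landon and Xian [LX] showed that the exponent $1/3$ cannot in general be improved in the comparison of Wigner matrices with the GOE.

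To my knowledge, [SX2] contains the only previous proof of Theorem A in this generality. It compares Green functions at distance $N^{-1+\varepsilon}$ from the real axis. There one cumulant expansion gains only a factor $N^{-\varepsilon}$, so expansions are iterated to depth of order $1/\varepsilon$. One hierarchy of expansions treats third moments. A second, with about $\log N$ steps at each level, treats the variance profile. The scheme is run twice: first to bound $\mathbb E\operatorname{Im}\operatorname{tr}(H-z)^{-1}$ by Grönwall's inequality, and then for the distribution function.

### What is new

We prove Theorem A without any of these steps. Let $W$ be the GOE or GUE, normalized to be a generalized Wigner matrix. Thus $\mathbb E|W_{ab}|^2=(1+\delta_{ab})/(N+1)$ if $\beta=1$, and $\mathbb E|W_{ab}|^2=1/N$ if $\beta=2$.

For $N$-dependent real random variables, write $\xi\approx\zeta$ if, for all $\varepsilon,D>0$ and all large $N$,
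$$
\mathbb P(\xi\le E)\le \mathbb P(\zeta\le E+N^{-1+\varepsilon})+N^{-D}\qquad\text{for all }E\in\mathbb R,
$$
and the same holds with $\xi$ and $\zeta$ exchanged. This is an equivalence relation that depends only on the laws.

**Theorem B.** *Every generalized Wigner matrix satisfies $\lambda_1(H)\approx\lambda_1(W)$.*

Theorem A follows from Theorem B and [JM]. Since the additive error in Theorem B is $N^{-D}$, it also compares tail probabilities far below $N^{-1/3}$, which Theorem A does not.

The proof rests on three observations.

1. **The variance profile.** Two Gaussian matrices can be coupled to share a GOE or GUE component. After the other components are diagonalized, their difference has trace norm $N^{o(1)}$. A delocalized top eigenvector sees only $N^{-1+o(1)}$ of it.
2. **Third moments.** Changing the sign of one row and column preserves the spectrum and the first two moments of the entries. It reverses the sign of the third-order Taylor coefficient, which is therefore small.
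3. **No density estimate is needed.** For a suitable smoothed distribution function $g$, each replacement error is a small multiple of $g'$. It can be absorbed by shifting the argument of $g$.

### Credit for ideas

Lindeberg replacement for random matrices goes back to Chatterjee [C] and, for local statistics, to Tao and Vu [TV1]. Smoothing a maximum by the logarithm of a sum of exponentials also appears in [C]. The conclusion of Proposition 2 can be obtained from Bourgade's edge relaxation theorem for Dyson Brownian motion [B]; we give a direct proof instead. Lemma 1 adapts the edge delocalization argument of [TV2]. The cancellation in observation 2 is the one that [SX1, SX2] extract by expanding "unmatched indices".

## 2. The two inputs

Constants, and thresholds for $N$, may depend on $c_0$, $(K_p)$ and fixed parameters such as $\varepsilon$ and $D$. They do not otherwise depend on the matrix or on indices.

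An event holds *with high probability* (w.h.p.) if, for every $D$, its probability is at least $1-N^{-D}$ for large $N$. We write $\xi\prec y$ if, for every $\varepsilon>0$, $|\xi|\le N^\varepsilon y$ w.h.p. Note that $\xi-\zeta\prec N^{-1}$ implies $\xi\approx\zeta$.

Let $\varrho(x)=\frac1{2\pi}\sqrt{4-x^2}$, and define $\gamma_j\in[-2,2]$ by $\int_{\gamma_j}^2\varrho=j/N$.

**Input I: rigidity and delocalization** ([EYY]; see [EKYY, BEKYY] for the present moment assumptions). *The eigenvalues $\lambda_j$ and unit eigenvectors $u_j$ of a generalized Wigner matrix satisfy*
$$
\lambda_j-\gamma_j\prec N^{-2/3}\min(j,N+1-j)^{-1/3},\qquad \|u_j\|_\infty^2\prec N^{-1}.
$$

**Input II: the Gaussian rate** ([JM, Theorems 1 and 2]). *Let $G_n$ be the $n\times n$ GOE or GUE with off-diagonal variance $1$. Put*
$$
T_n=\begin{cases}(n-1)^{1/6}\big(\lambda_1(G_n)-\sqrt{4n-2}\big),&\beta=1,\ n\text{ even},\\[2pt] n^{1/6}\big(\lambda_1(G_n)-2\sqrt n\big),&\beta=2.\end{cases}
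$$
*Then $\sup_{r\ge r_0}|\mathbb P(T_n\le r)-\mathrm{TW}_\beta(r)|\le C(r_0)\,n^{-2/3}$.*

We also use the standard fact that $\mathrm{TW}_\beta$ has a bounded density.

The quantiles satisfy
$$
2-\gamma_j\asymp (j/N)^{2/3},\qquad \frac1N\sum_{j=1}^N\frac1{2-\gamma_j}\le\int_{-2}^2\frac{\varrho(x)}{2-x}\,dx=1. \tag{1}
$$
The inequality holds because $1/(2-x)$ is increasing. Summing the rigidity bounds gives
$$
\sum_j|\lambda_j-\gamma_j|\prec1. \tag{2}
$$
Fix $\varepsilon\in(0,1)$. By rigidity, $\lambda_1-\lambda_j\ge 2-\gamma_j-3N^{-2/3+\varepsilon/4}$ for all $j$, w.h.p. With (1), this shows that w.h.p.
$$
\lambda_1-\lambda_j\ge(1-N^{-\varepsilon/3})(2-\gamma_j)\qquad\text{for all }j>N^\varepsilon. \tag{3}
$$

## 3. Removing the variance profile

Fix $t\in(0,1)$. For a generalized Wigner matrix $X$ independent of $W$, put
$$
M_X=\sqrt{1-t}\;\operatorname{diag}\big(\lambda_1(X),\dots,\lambda_N(X)\big)+\sqrt t\,W .
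$$
By the orthogonal or unitary invariance of $W$, the spectrum of $M_X$ has the same law as that of $\sqrt{1-t}\,X+\sqrt t\,W$. The latter is a generalized Wigner matrix. Hence the eigenvalues of $M_X$ satisfy rigidity and (3).

**Lemma 1.** *A unit top eigenvector $u$ of $M_X$ satisfies $\|u\|_\infty^2\prec N^{-1}$.*

*Proof.* Write $M=M_X$ and $\lambda=\lambda_1(M)$, and fix an index $a$. Let $M'$ be $M$ with row and column $a$ removed. Denote its eigenvalues by $\mu_1\ge\dots\ge\mu_{N-1}$ and its orthonormal eigenvectors by $v_j$. Let $w$ be column $a$ of $M$ without its diagonal entry.

The vector $w$ is an isotropic Gaussian vector independent of $M'$. So the variables $\xi_j=|\langle v_j,w\rangle|^2$ are i.i.d. squared moduli of centered Gaussians, with $\mathbb E\xi_j\le t/N$.

Almost surely $\lambda>\mu_1$. Indeed, if $\lambda=\mu_1$, then $v_1$ extended by zero maximizes the Rayleigh quotient of $M$. It is then an eigenvector of $M$, which forces $\xi_1=0$.

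Write $u=(u(a),u')$. The eigenvalue equation reads
$$
(\lambda-M')u'=u(a)\,w,\qquad(\lambda-M_{aa})\,u(a)=\langle w,u'\rangle. \tag{4}
$$
Thus $u(a)\neq0$, and solving for $u'$ gives
$$
\lambda-M_{aa}=\sum_j\frac{\xi_j}{\lambda-\mu_j},\qquad \frac1{|u(a)|^2}=1+\sum_j\frac{\xi_j}{(\lambda-\mu_j)^2}. \tag{5}
$$

Fix $\varepsilon\in(0,1)$. We show that the indices $j\le N^\varepsilon$ contribute at least a constant to the first sum. The Marcinkiewicz–Zygmund inequality and (1) give
$$
\sum_j\frac{\xi_j-\mathbb E\xi_j}{2-\gamma_j}\prec\Big(\sum_j\frac1{N^2(2-\gamma_j)^2}\Big)^{1/2}\le CN^{-1/3}.
$$
Interlacing gives $\mu_j\le\lambda_j(M)$. So by (3) and (1), w.h.p.,
$$
\sum_{j>N^\varepsilon}\frac{\xi_j}{\lambda-\mu_j}\le(1+o(1))\sum_j\frac{\xi_j}{2-\gamma_j}\le t+o(1).
$$
On the other hand, rigidity for $M$ and $X$, together with $W_{aa}\prec N^{-1/2}$, gives $\lambda-M_{aa}\ge2-2\sqrt{1-t}-o(1)$ w.h.p. The difference between the two constants is
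$$
\kappa:=2-2\sqrt{1-t}-t=\big(1-\sqrt{1-t}\big)^2>0.
$$
By (5), the Cauchy–Schwarz inequality and $\xi_j\prec N^{-1}$, we conclude that w.h.p.
$$
\frac{\kappa^2}4\le\Big(\sum_{j\le N^\varepsilon}\frac{\xi_j}{\lambda-\mu_j}\Big)^2
\le\Big(\sum_{j\le N^\varepsilon}\xi_j\Big)\sum_j\frac{\xi_j}{(\lambda-\mu_j)^2}\le\frac{N^{-1+2\varepsilon}}{|u(a)|^2}.
$$
A union bound over $a$ finishes the proof. ∎

**Proposition 2.** *If $V$ is a generalized Wigner matrix with Gaussian entries, then $\lambda_1(V)\approx\lambda_1(W)$.*

*Proof.* Let $S$ and $S^W$ be the variance profiles of $V$ and $W$, and take $t=c_0/4\le1/4$. The profile $(S-tS^W)/(1-t)$ has row sums $1$ and entries between $c_0/(2N)$ and $C/N$. Let $X$ be a Gaussian generalized Wigner matrix with this profile. Let $Y$ be a copy of $W$, with $X,Y,W$ independent.

Then $\sqrt{1-t}\,X+\sqrt t\,W$ has the law of $V$, and $\sqrt{1-t}\,Y+\sqrt t\,W$ has the law of $W$. So it suffices to prove $\lambda_1(M_X)-\lambda_1(M_Y)\prec N^{-1}$.

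Let $u$ be a unit top eigenvector of $M_X$. The variational principle, Lemma 1 and (2) give
$$
\lambda_1(M_X)-\lambda_1(M_Y)\le\langle u,(M_X-M_Y)u\rangle\le\|u\|_\infty^2\sum_j|\lambda_j(X)-\lambda_j(Y)|\prec N^{-1}.
$$
Exchanging $X$ and $Y$ gives the opposite bound. ∎

## 4. A smooth substitute for the largest eigenvalue

For a self-adjoint $N\times N$ matrix $A$, define $\ell(A)=\log\operatorname{tr}e^{NA}$. Then
$$
N\lambda_1(A)\le\ell(A)\le N\lambda_1(A)+\log N. \tag{6}
$$
The derivatives of $\ell$ are controlled by the single quantity
$$
\Gamma(A)=\max_a\big(P(A)^{-1}\big)_{aa},\qquad\text{where } P(A)=\lambda_1(A)+N^{-1}-A .
$$
Since $P(A)\ge N^{-1}$, we always have $\Gamma(A)\le N$.

A *position* is a pair $\nu=(a,b)$ with $a\le b$. Whenever we change the entry at $(a,b)$, we also change the entry at $(b,a)$ to keep the matrix self-adjoint. The symbol $\partial^k$ denotes any partial derivative of order $k$ in the real coordinates $\operatorname{Re}A_{ab}$ ($a\le b$) and, if $\beta=2$, $\operatorname{Im}A_{ab}$ ($a<b$).

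**Lemma 3.**

(a) *For every $k\ge1$, $|\partial^k\ell(A)|\le C_k\Gamma(A)^k$.*

(b) *Let $B$ be self-adjoint and supported at one position $\nu$, with $|B_\nu|\,\Gamma(A)\le1/8$. Then $\Gamma(A+B)\le2\Gamma(A)$ and $|\ell(A+B)-\ell(A)|\le C$.*

(c) *Every generalized Wigner matrix $X$ satisfies $\Gamma(X)\prec1$.*

*Proof.* Write $P=P(A)$ and $\Gamma=\Gamma(A)$. Let $\lambda_j$ and $u_j$ be the eigenvalues and orthonormal eigenvectors of $A$. The eigenvalues of $P$ are $p_j=\lambda_1+N^{-1}-\lambda_j$.

(a) Put $Z=\operatorname{tr}e^{NA}$ and $R=(z-A)^{-1}$. Consider the contour
$$
z(s)=\lambda_1+\frac{1-|s|+is}N,\qquad s\in\mathbb R .
$$
On it $|z-\lambda_j|\ge p_j/\sqrt2$. By Cauchy–Schwarz,
$$
|R_{ab}|\le\sqrt2\sum_j\frac{|u_j(a)||u_j(b)|}{p_j}\le\sqrt2\,\Gamma .
$$
Moreover $N\int|e^{Nz}|\,|dz|\le8e^{N\lambda_1}\le8Z$.

The derivative of $Z$ in a coordinate direction $B$ is
$$
\partial_BZ=N\operatorname{tr}(Be^{NA})=\frac N{2\pi i}\int e^{Nz}\operatorname{tr}(BR)\,dz .
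$$
This formula holds with the same contour for all matrices near $A$. Differentiate it $k-1$ more times, using $\partial_{B'}R=RB'R$. Each coordinate direction has at most two nonzero entries, of modulus $1$. So the trace becomes a sum of at most $2^k(k-1)!$ products of $k$ entries of $R$, with coefficients of modulus $1$. Hence $|\partial^kZ|\le C_k\Gamma^kZ$.

Finally, $\partial^k\log Z$ is a linear combination of products $\prod_i(\partial^{k_i}Z/Z)$ with $\sum_ik_i=k$. This proves (a).

(b) For any vector $v$ and index $a$, Cauchy–Schwarz gives $|v(a)|^2\le(P^{-1})_{aa}\langle v,Pv\rangle$. Therefore
$$
|\langle v,Bv\rangle|\le2|B_\nu|\,\Gamma\,\langle v,Pv\rangle\le\tfrac14\langle v,Pv\rangle .
$$
Taking $v=u_1$ shows that $\lambda_1(A+B)\ge\lambda_1-1/(4N)$. So, as quadratic forms,
$$
P(A+B)\ge P-B-\frac1{4N}\ge\frac12P .
$$
Inverting gives $\Gamma(A+B)\le2\Gamma$. The same bound holds along the segment from $A$ to $A+B$. Integrating (a) with $k=1$ along that segment gives $|\ell(A+B)-\ell(A)|\le C|B_\nu|\Gamma\le C$.

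(c) Take $A=X$ and fix $\varepsilon\in(0,1)$. Use $p_j\ge N^{-1}$ for $j\le N^\varepsilon$, and use (3) and (1) for the remaining $j$. This gives $\sum_jp_j^{-1}\le N^{1+\varepsilon}+2N$ w.h.p. Since $\Gamma\le\max_j\|u_j\|_\infty^2\sum_jp_j^{-1}$, delocalization proves the claim. ∎

## 5. Removing the entry distributions

**Proposition 4.** *Let $H$ and $V$ be generalized Wigner matrices with the same $\beta$ and the same variance profile. Then $\lambda_1(H)\approx\lambda_1(V)$.*

*Proof.* Take $H$ and $V$ independent. Let $\mathcal X$ be the family of matrices $X$ obtained by choosing, deterministically at each position $\nu$, one of the four entries $\pm H_\nu,\pm V_\nu$. These are generalized Wigner matrices with common constants. We view $X_\nu$ as a vector in $\mathbb R$ or $\mathbb R^2$. Its moments of order at most two are the same for all $X\in\mathcal X$.

Let $f(y)=1/(1+e^{-y})$. From $f'=f(1-f)$ we get
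$$
0<f'\le1,\qquad |f^{(k)}|\le C_kf'\quad(k\ge1),\qquad e^{-|s|}\le\frac{f'(y+s)}{f'(y)}\le e^{|s|}. \tag{7}
$$
Fix $\varepsilon\in(0,1/4)$ and $D>2$. For $x\in\mathbb R$, set
$$
F(A)=f(x-\ell(A)),\qquad Q(A)=f'(x-\ell(A)),
$$
$$
g_X(x)=\mathbb EF(X),\qquad q_X=\mathbb EQ(X)+N^{-D}=g_X'(x)+N^{-D}.
$$
All estimates below are uniform in $x\in\mathbb R$, in $X\in\mathcal X$ and in the position. By the chain rule, (7) and Lemma 3(a),
$$
|\partial^kF|+|\partial^kQ|\le C_k\Gamma^kQ\qquad(k\ge1). \tag{8}
$$

**Step 1: Taylor expansion in one entry.** Fix $X\in\mathcal X$ and a position $\nu$. For $\theta\in[0,1]$, let $X^\theta$ be $X$ with $X_\nu$ replaced by $\theta X_\nu$. Let $\Phi$ be $F$, $Q$, or a third partial derivative of $F$. We claim that $q_{X^0}\asymp q_X$ and that, for $1\le m\le4$,
$$
\mathbb E\Phi(X)=\sum_{|\alpha|<m}\frac{\mathbb E[X_\nu^\alpha]}{\alpha!}\,\mathbb E\big[\partial_\nu^\alpha\Phi(X^0)\big]+O\big(N^{-m/2+\varepsilon}q_X\big). \tag{9}
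$$
Here $\alpha$ is a multi-index for the one or two real coordinates of the entry at $\nu$.

By Lemma 3(c) and the moment bounds, the event
$$
\Omega=\big\{\Gamma(X)\le N^{\varepsilon/11},\ |X_\nu|\le N^{-1/2+\varepsilon/11}\big\}
$$
holds w.h.p. On $\Omega$, Lemma 3(b) and (7) give, for all $\theta\in[0,1]$,
$$
\Gamma(X^\theta)\le2N^{\varepsilon/11},\qquad Q(X^\theta)\asymp Q(X).
$$
Since $0<Q\le1$, it follows that $q_{X^0}\asymp q_X$.

The main terms in (9) come from Taylor's formula and the independence of $X_\nu$ and $X^0$. By (8), the Taylor remainder is at most
$$
C|X_\nu|^m\sup_{\theta\in[0,1]}\Gamma(X^\theta)^kQ(X^\theta),\qquad\text{where }k\in\{m,m+3\}.
$$
On $\Omega$ this is at most $CN^{-m/2+\varepsilon}Q(X)$, because $m+k\le11$. Off $\Omega$ it is at most $CN^7|X_\nu|^m$. By Cauchy–Schwarz, that part contributes at most $CN^7\,\mathbb P(\Omega^c)^{1/2}\le N^{-D-2}$ to the expectation. This proves (9).

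**Step 2: changing up to $N$ entries.** Suppose $X,Y\in\mathcal X$ differ only at $\nu$. Then $X^0=Y^0$, so $q_Y\asymp q_X$. Apply (9) with $m=3$ to both matrices. The main terms agree, so
$$
|\mathbb E\Phi(X)-\mathbb E\Phi(Y)|\le CN^{-3/2+\varepsilon}q_X. \tag{10}
$$
The choice $\Phi=Q$ gives $q_Y\le(1+CN^{-3/2+\varepsilon})q_X$. Thus $q$ grows by at most a factor $2$ along any chain of at most $N$ such changes. Summing (10) along a chain gives
$$
|\mathbb E\Phi(X)-\mathbb E\Phi(Y)|\le CN^{-1/2+\varepsilon}q_X \tag{11}
$$
whenever $X,Y\in\mathcal X$ differ in at most $N$ positions.

**Step 3: the sign flip.** Let $\nu=(a,b)$ with $a<b$, and take $\Phi=\partial_\nu^\alpha F$ with $|\alpha|=3$. Let $J$ be the diagonal matrix with $J_{aa}=-1$ and all other diagonal entries equal to $1$.

The map $A\mapsto JAJ$ preserves the spectrum and negates $A_\nu$. Differentiating the identity $F(JAJ)=F(A)$ three times in that entry gives
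$$
\Phi(JAJ)=-\Phi(A).
$$
The matrix $JXJ$ belongs to $\mathcal X$ and differs from $X$ in $N-1$ positions. Hence, by (11),
$$
2|\mathbb E\Phi(X)|=|\mathbb E\Phi(X)-\mathbb E\Phi(JXJ)|\le CN^{-1/2+\varepsilon}q_X .
$$
Together with (9) for $m=1$, this yields
$$
\big|\mathbb E\,\partial_\nu^\alpha F(X^0)\big|\le CN^{-1/2+\varepsilon}q_X\qquad(|\alpha|=3). \tag{12}
$$

Now let $X,Y\in\mathcal X$ differ only at this position $\nu$, and apply (9) to $F$ with $m=4$. The terms of order at most two agree. Third moments are $O(N^{-3/2})$, so by (12) the third-order terms are $O(N^{-2+\varepsilon}q_X)$. The remainders satisfy the same bound.

At diagonal positions we simply use (10). In summary, if $X,Y\in\mathcal X$ differ only at $\nu$, then
$$
|g_Y(x)-g_X(x)|\le\delta_\nu\big(g_X'(x)+N^{-D}\big),\qquad
\delta_\nu=\begin{cases}CN^{-2+\varepsilon},&\nu\text{ off-diagonal},\\ CN^{-3/2+\varepsilon},&\nu\text{ diagonal}.\end{cases} \tag{13}
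$$

**Step 4: errors become shifts.** By (7), $g_X'(x+s)\ge g_X'(x)/2$ for $0\le s\le2\delta_\nu$ and large $N$. So (13) implies
$$
g_Y(x)\le g_X(x+2\delta_\nu)+N^{-D}\qquad\text{for all }x\in\mathbb R .
$$
Iterate this inequality, replacing the entries of $H$ by those of $V$ one position at a time. The total shift is $\sum_\nu2\delta_\nu\le C_*N^\varepsilon$ for a constant $C_*$. Since $g_V$ is increasing,
$$
g_H(x)\le g_V(x+C_*N^\varepsilon)+N^{2-D}\qquad\text{for all }x\in\mathbb R. \tag{14}
$$

Given $E\in\mathbb R$, take $x=NE+N^\varepsilon$. From (6) and $1-e^{-y}\le f(y)\le e^y$ we get
$$
\mathbb P(\lambda_1(H)\le E)\le g_H(x)+Ne^{-N^\varepsilon}
$$
and
$$
g_V(x+C_*N^\varepsilon)\le\mathbb P\big(\lambda_1(V)\le E+(C_*+2)N^{-1+\varepsilon}\big)+e^{-N^\varepsilon}.
$$
Combining these with (14) gives
$$
\mathbb P(\lambda_1(H)\le E)\le\mathbb P\big(\lambda_1(V)\le E+N^{-1+2\varepsilon}\big)+N^{3-D}
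$$
for large $N$. The roles of $H$ and $V$ are symmetric, $\varepsilon$ is arbitrarily small and $D$ is arbitrarily large. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** Let $V$ be the Gaussian generalized Wigner matrix with the same $\beta$ and variance profile as $H$. Propositions 4 and 2 give $\lambda_1(H)\approx\lambda_1(V)\approx\lambda_1(W)$. ∎

**Proof of Theorem A.** Write $W=G_N/\sqrt{N+2-\beta}$. If $\beta=2$ or $N$ is even, let $n=N$. Otherwise let $n=N-1$, and let $G_n$ be the upper left minor of $G_N$. This use of a minor to deal with parity is noted in [LX]. We claim that
$$
\lambda_1(W)-\big(2+N^{-2/3}T_n\big)\prec N^{-1}. \tag{15}
$$

By the definition of $T_n$,
$$
\frac{\lambda_1(G_n)}{\sqrt{N+2-\beta}}=2+O(N^{-1})+\big(1+O(N^{-1})\big)N^{-2/3}T_n ,
$$
and $T_n\prec1$ by rigidity. This proves (15) when $n=N$.

When $n=N-1$, let $W'$ be the corresponding minor of $W$, and let $u=(u',u(N))$ be a unit top eigenvector of $W$. Interlacing and the eigenvalue equation (4), applied to $W$, give
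$$
0\le\big(\lambda_1(W)-\lambda_1(W')\big)\|u'\|^2\le\big\langle u',(\lambda_1(W)-W')u'\big\rangle=|u(N)|^2\big(\lambda_1(W)-W_{NN}\big).
$$
By Input I the right side is $\prec N^{-1}$, and $\|u'\|^2\ge1/2$ w.h.p. So (15) holds in this case too.

Theorem B and (15) give $\lambda_1(H)\approx2+N^{-2/3}T_n$. We may assume $\omega<1/3$. Put $\eta=2N^{-1/3+\omega/2}$. For large $N$ and all $r\in\mathbb R$,
$$
\mathbb P(T_n\le r-\eta)-N^{-1}\le\mathbb P\big(N^{2/3}(\lambda_1(H)-2)<r\big)\le\mathbb P(T_n\le r+\eta)+N^{-1}.
$$
Apply Input II with $r_0-1$ in place of $r_0$, and use the bounded density of $\mathrm{TW}_\beta$. Both outer expressions equal $\mathrm{TW}_\beta(r)+O(\eta)$, uniformly in $r>r_0$. This error is at most $N^{-1/3+\omega}$ for large $N$.

The statement for the smallest eigenvalue follows by applying the result to $-H$. ∎
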